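\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\diag}{{\operatorname{diag}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\PSp}{{\operatorname{S}}}
\newcommand{\OO}{{\operatorname{O}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\Spin}{{\operatorname{Spin}}}
\newcommand{\tw}[1]{{}^#1\!}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Semisimple Elements with Small Fixed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

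\begin{abstract}
We simplify the proof of the theorem of Guralnick and Malle on fixed spaces
of semisimple elements in irreducible linear groups, and lower their constant
$3/8$ to the optimal value $1/3$. In characteristic~$0$ the classification of
finite simple groups is not needed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GM1}, Guralnick and Malle proved Neumann's conjecture that every
nontrivial irreducible group $G\le\GL(V)$ has an element $g$ whose fixed space
$C_V(g)$ has dimension at most $n/3$, where $n=\dim V$. Prompted by a question
of Calegari, they went on to require that $g$ be semisimple, that is,
diagonalizable over the algebraic closure. Their main result
\cite[Thm.~1.5]{GM} provides such a $g$ with $\dim C_V(g)<n/2$ in every
characteristic $p$. It gives the bound $3n/8$ if $p\nmid n$, and the bound
$n/3$ if $p=0$, if $p>n+2$, or if $n$ is a prime with primitive root~$2$.
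All of these statements are contained in the following.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $p\ge0$, and let $G\ne1$ be an
irreducible subgroup of $\GL_n(k)=\GL(V)$.
\begin{enumerate}[\rm(a)]
\item Some semisimple $g\in G$ satisfies $\dim C_V(g)<n/2$.
\item Suppose that $p\nmid n$ (for instance $p=0$), or that $n$ is a prime
 with primitive root~$2$. Then some semisimple $g\in G$ satisfies
 $\dim C_V(g)\le n/3$.
\end{enumerate}
\end{thm}

The examples in \cite[\S1]{GM} show that neither constant can be lowered.
They are $\SO_3$ for (b), and for (a) the group $2^a{:}p$ in dimension and
characteristic $p=2^a-1$, a Mersenne prime, where the minimum is $(n-1)/2$.

The hard case is that of a finite group with a minimal normal subgroup
$L\times\cdots\times L$, where $L$ is nonabelian simple. Like \cite{GM}, we
start from Scott's Lemma and the generating triples for $L$ found in
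\cite{GM1}. Two problems then arise, and it is here that the proofs differ.

First, $p$ may divide the order of the elements in the triple. This is
overcome in \cite{GM} by finding a second triple for every simple group,
using \cite{GM2}, lists of maximal subgroups and further computations. We
observe that for such a prime, as a rule, two thirds of the elements of $L$
are semisimple, so that a suitable triple exists by counting
(Lemma~\ref{lem:count}). The four families which escape this rule have short
direct treatments. Second, one has to pass from $L$ to tensor products of
$L$-modules. In \cite{GM} this costs the constant $3/8$, and it calls for
separate arguments in defining characteristic, in dimension~$3$ and (through
\cite{Gur}) for $p>n+2$. We replace all of these by one averaging argument,
which loses nothing (Lemma~\ref{lem:product}).

Besides the list of simple groups, we quote three results that rest on the
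classification: the triples of \cite{GM1}, the derangement theorem of
Fein, Kantor and Schacher \cite{FKS}, and a bound of Menezes, Quick and
Roney-Dougal \cite{MQR} on the probability that two random elements generate.
The first two are also used in \cite{GM}; the third is not. Our treatment of
abelian normal subgroups is that of \cite{GM1,GM}, written out in full.

Section~\ref{sec:infinite} disposes of infinite groups.
Section~\ref{sec:gen} concerns simple groups, and the proof of
Theorem~\ref{thm:main} is finished in Section~\ref{sec:finite}. In
Section~\ref{sec:coprime} we show that when $p\nmid|G|$, a few lines of
character theory can replace Sections~\ref{sec:gen} and~\ref{sec:finite}.

\section{Infinite Groups}\label{sec:infinite}

We begin by extending the field. The composition factors of
$V\otimes_k\bar k$ are conjugate under $\Aut(\bar k/k)$. Let $W$ be one of
them. It is nontrivial, since $G$ has no nonzero fixed vector. Its dimension
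divides $n$, so the hypothesis of (b) passes to $W$. Suppose that $g\in G$ is
semisimple on $W$. If $p=0$, then $V\otimes_k\bar k$ is completely reducible
and $g$ is semisimple on $V$. If $p>0$, we achieve this by passing to a
suitable power $g^{p^i}$, which does not change the algebraic multiplicity of
the eigenvalue~$1$. Then $\dim C_V(g)/n=\dim C_W(g)/\dim W$. So we may replace
$G$ by its image in $\GL(W)$, and \emph{from now on $k$ is algebraically
closed}.

For infinite groups a standard comparison of weight spaces suffices
(compare \cite[Cor.~1.4]{GM}).

\begin{prop}\label{prop:infinite}
An infinite irreducible group $G\le\GL(V)$ has a semisimple element $g$ with
$\dim C_V(g)\le n/3$.
\end{prop}

\begin{proof}
The identity component $\Gamma$ of the Zariski closure of $G$ is nontrivial
and normalized by $G$. Hence it is reductive and $C_V(\Gamma)=0$. Fix a
maximal torus $T$, with weight spaces $V_\mu$, and a Borel subgroup $B\ge T$.
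For each root $\alpha$ choose a root element $u_\alpha\ne1$. Then $u_\alpha-1$
maps $V_0$ into $\bigoplus_{j\ge1}V_{j\alpha}$. A vector in the kernel of
$$\sum_{\alpha>0}(u_\alpha-1)\colon\ V_0\longrightarrow
  \bigoplus_{\alpha>0}\bigoplus_{j\ge1}V_{j\alpha}$$
is fixed by $T$ and all $u_\alpha$ with $\alpha>0$, hence by $B$, hence by
$\Gamma$. So this map is injective. The same holds for the negative roots,
and therefore $3\dim V_0\le n$.

A generic element of $T$ has fixed space $V_0$. Thus the condition
$\dim C_V(g)\le n/3$ defines a nonempty open subset of $\Gamma$. The
semisimple elements also contain a nonempty open subset, and the dense
subgroup $G\cap\Gamma$ meets the intersection of the two.
\end{proof}

\section{Generation results}\label{sec:gen}

Throughout this section $L$ is a finite nonabelian simple group. If $p=0$,
every element of a finite group counts as a $p'$-element. For a nonempty
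finite family $X$ of $p'$-elements of $L$, a $kL$-module $U\ne0$ and
$\lambda\in k^\times$, put
$$f_{X,U}(\lambda)=\frac1{|X|}\sum_{x\in X}
  \frac{\dim\ker_U(x-\lambda)}{\dim U}.$$

\begin{defn}
The family $X$ is \emph{balanced} if
$$f_{X,U}(1)+2f_{X,U}(\epsilon)\le1\qquad\text{for }\epsilon=\pm1$$
and every nontrivial irreducible $kL$-module $U$.
\end{defn}

This holds, for example, if always $f_{X,U}(\pm1)\le1/3$. Our goal is:

\begin{thm}\label{thm:balanced}
In every characteristic, $L$ has a balanced family.
\end{thm}

We first give three criteria. A \emph{generating triple} is a triple of
generators with product~$1$. Scott's Lemma \cite{Scott} says that for a
generating triple of a nontrivial irreducible subgroup of $\GL(U)$, the
dimensions of the three fixed spaces add up to at most $\dim U$. As in
\cite{GM1}, we apply it after multiplying by scalars.

\begin{lem}\label{lem:triple}
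Suppose that $L$ has a generating triple whose members are $p'$-elements,
except possibly for one of order~$3$. Then $L$ has a balanced family.
\end{lem}

\begin{proof}
Let $(x,y,z)$ be the triple and $U$ a nontrivial irreducible module. Scott's
Lemma for $(\epsilon x,\epsilon y,z)$ gives
$$\dim\ker(x-\epsilon)+\dim\ker(y-\epsilon)+\dim\ker(z-1)\le\dim U.$$
If all three are $p'$-elements, summing over the cyclic permutations shows
that $(x,y,z)$ is balanced. Otherwise we may assume that $z$ has order $p=3$.
Then $(z-1)^3=0$, so the last term is at least $(\dim U)/3$, and $(x,y)$ is
balanced.
\end{proof}

Call $L$ \emph{generic} if it is isomorphic neither to an alternating group
nor to a group $\PSL_2(q)$. By \cite[Thm.~1.1 and Table~1]{MQR}, more than
$4/5$ of all pairs of elements of a generic group generate it.

\begin{lem}\label{lem:count}
Let $L$ be generic, with nontrivial cyclic Sylow $p$-subgroups. Suppose that
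$|N_L(Z):C_L(Z)|\ge3$ for a subgroup $Z$ of order $p$. Then $L$ has a
generating triple of $p'$-elements, and hence a balanced family.
\end{lem}

\begin{proof}
An element of order divisible by $p$ centralizes a conjugate of $Z$. So there
are at most $|L:N_L(Z)|\,|C_L(Z)|\le|L|/3$ such elements. This leaves at least
$2|L|/3$ choices for a $p'$-element $x$, and for each of them at least $|L|/3$
choices of $y$ such that $y$ and $xy$ are $p'$-elements. As $2/9>1/5$, one of
these pairs generates $L$.
\end{proof}

The third criterion uses no triples. It exploits the orbits of an element on
the characters of an abelian subgroup, in the spirit of Landazuri and Seitz
\cite{LS}.

\begin{lem}\label{lem:free}
Let $L$ be generated by abelian $p'$-subgroups $Q_1$ and $Q_2$. Suppose that
$x\in L$ has prime order $\ell\ge7$ with $\ell\ne p$, and normalizes each
$Q_i$ with $C_{Q_i}(x)=1$. Then $\{x\}$ is balanced.
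\end{lem}

\begin{proof}
Let $U$ be nontrivial and irreducible, and write $U=C_U(Q_i)\oplus[U,Q_i]$.
Since $x$ fixes no nontrivial character of $Q_i$, it permutes the weight
spaces of $Q_i$ in $[U,Q_i]$ in orbits of length $\ell$. So $[U,Q_i]$ is a
free $k\langle x\rangle$-module. As $C_U(Q_1)\cap C_U(Q_2)=0$, the two
projections embed $U$ in $[U,Q_1]\oplus[U,Q_2]$. Hence every eigenspace of $x$
on $U$ has dimension at most $(2/\ell)\dim U<(\dim U)/3$.
\end{proof}

\begin{prop}\label{prop:alt}
For $m\ge6$, the group $\fA_m$ has a balanced family.
\end{prop}

\begin{proof}
We multiply from left to right and choose $x,y$ as follows, where $a=3$ if
$p\ne3$ and $a=5$ if $p=3$.
{\small
$$\begin{array}{l|l|l|l}
 & x & y & \text{type of }xy\\ \hline
m\text{ odd},\ p\nmid m & (1,\dots,m) & (1,2,3) & m\\
m\text{ even},\ p\nmid m-1 & (2,\dots,m) & (1,3,2) & m-1,\,1\\
m\text{ even},\ p\mid m-1 & (1,\dots,a)(a+1,\dots,m) & (1,a+1,3) & m-2,\,2\\
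m\text{ odd},\ p\mid m & (1,\dots,m-2) & (1,m,3,2)(4,m-1) & m-2,\,1,\,1
\end{array}$$}%
In the last two rows $p$ is odd. So in every row the orders are as required in
Lemma~\ref{lem:triple}, and we only need to check generation.

In the first three rows the conjugates of $y$ under $\langle x\rangle$ are
$3$-cycles whose supports connect all $m$ points, so they generate $\fA_m$.
In the last row $\langle x,y\rangle$ is transitive. A block containing the
point $m$ is $x$-invariant, so has size $1$, $2$, $m-1$ or $m$; hence the group
is primitive. For $m\ge9$ it contains $y^2=(1,3)(2,m)$ and its conjugate
$(4,6)(5,m)$. The square of their product is a $3$-cycle, so the group is
$\fA_m$ by Jordan's theorem. Finally, no proper subgroup of $\fA_7$ has order
divisible by~$35$.
\end{proof}

\begin{prop}\label{prop:L2}
For $q\ge4$, the group $\PSL_2(q)$ has a balanced family.
\end{prop}

\begin{proof}
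Since $\PSL_2(4)\cong\PSL_2(5)\cong\fA_5$ and $\PSL_2(9)\cong\fA_6$, we may
assume $q\ne4,9$. Note that $C^3=-1$ for every $C\in\SL_2(q)$ of trace~$1$.

If $q$ is a prime other than $p$, apply Lemma~\ref{lem:triple} to the
generators $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, whose product
has trace~$1$.

If $q=p$, let $x$ have order $c=(p+1)/2\ge3$. The nontrivial irreducible
modules are the symmetric powers of dimension $2j+1$ with $1\le j<c$. There
$x$ has the eigenvalues $\zeta^i$, $|i|\le j$, with $\zeta$ of order $c$. So
$1$ occurs once, while $-1$ occurs at most twice, and not at all for $j=1$.
Thus $\{x\}$ is balanced.

Otherwise $q=8$ or $q\ge16$. One of the two coprime numbers
$c=(q\pm1)/\gcd(2,q-1)$ is not divisible by $p$, and $c\ge7$. Let
$\zeta\in\FF_{q^2}$ have the corresponding order $q\pm1$. The traces of $A$,
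$B$ and $AB$ can be prescribed arbitrarily in $\SL_2(q)$ \cite[Thm.~1]{Mac};
we take $\zeta+\zeta^{-1}$, $\zeta+\zeta^{-1}$ and $1$. A common eigenvector of
$A$ and $B$ over $\bar\FF_q$ would force $\zeta^2+\zeta^{-2}=1$, whence
$\zeta^6=-1$ and $c\le6$. So by Dickson's theorem \cite[II.8.27]{Hup} the
image of $\langle A,B\rangle$ in $\PSL_2(q)$, if proper, is dihedral, $\fA_4$,
$\fS_4$, $\fA_5$, or embeds in $\PGL_2(q_0)$ with $q_0\le\sqrt q$. But it is
generated by elements of order $c>\max\{5,\sqrt q+1\}$, which excludes all of
these. Now Lemma~\ref{lem:triple} applies.
\end{proof}

For the generic groups we quote the triples of \cite[\S\S3--4]{GM1}; see also
\cite[Table~3]{GM2}, and \cite[Prop.~3.8]{GM2} for $\PSp_6(2)$. Write
$\Phi_j^*(q)$ for the part of $q^j-1$ composed of the primes modulo which $q$
has order $j$. We regard $\PSU_4(2)$ as $\PSp_4(3)$, $G_2(2)'$ as $\PSU_3(3)$,
and the Tits group as sporadic.

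\begin{thm}[Guralnick--Malle]\label{thm:GM1}
A generic group $L$ has a generating triple of elements of a common order $t$
such that:
\begin{enumerate}[\rm(a)]
\item if $L$ is sporadic, then $t\ge7$ is a prime and $t^2\nmid|L|$;
\item if $L=\OO_{2m}^+(q)$, $m\ge4$, or $L=E_7(q)$, then $t$ is prime to $q$;
\item otherwise $t$ divides $\Phi_j^*(q)$, with $j$ as in
 Table~\ref{tab:orders}.
\end{enumerate}
\end{thm}

\begin{table}[htbp]
\caption{Here $e$ is the odd one of $m$ and $m-1$.}\label{tab:orders}
$$\begin{array}{c|ccccc}
L&\PSL_m(q)&\PSU_m(q)&\PSp_6(2)&\text{other }\PSp_{2m}(q),\ \OO_{2m+1}(q)
 &\OO_{2m}^-(q)\\
 &m\ge3&m\ge3& &m\ge2&m\ge4\\ \hline
j&e&2e&3&2m&2m\\
a&e&e&6&2m&m
\end{array}$$
$$\begin{array}{c|ccccccccc}
L&\tw2B_2&{}^2G_2&G_2&\tw3D_4&\tw2F_4&F_4&E_6&\tw2E_6&E_8\\ \hline
j&4&6&3\text{ or }6&12&12&12&9&18&30\\
a&4&6&6&4&12&12&9&9&30
\end{array}$$
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
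By Propositions~\ref{prop:alt} and~\ref{prop:L2} we may assume that $L$ is
generic, and by Lemma~\ref{lem:triple} that $p$ divides the number $t$ of
Theorem~\ref{thm:GM1}.

In cases (a) and (c), Lemma~\ref{lem:count} applies. For the sporadic groups
this can be read off from \cite{Atlas}. In case (c), the $j$th cyclotomic
polynomial occurs just once in the order formula for $L$. A Sylow $p$-subgroup
is therefore cyclic, contained in a maximal torus, and $|N_L(Z):C_L(Z)|$ is the
number $a\ge3$ in Table~\ref{tab:orders} (see \cite[Ch.~25]{MT} and
\cite[Table~6]{GM1}).

In case (b) we have $p\nmid q$. For $\OO_{2m}^+(q)$ let $e$ be the odd one of
$m$ and $m-1$, and for $E_7(q)$ let $e=9$. By Zsigmondy's theorem there is a
prime $\ell$ modulo which $q$ has order $e$. Then $\ell\equiv1\pmod{2e}$, so
$\ell\ge7$. Take two opposite maximal parabolic subgroups whose common Levi
factor has type $A_{m-1}$, respectively $E_6$, and an element $x$ of order
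$\ell$ in its derived group. The Sylow $\ell$-subgroups of $L$ are cyclic, as
above, and $x$ is conjugate to $x^q$. So Lemma~\ref{lem:count} applies if
$p=\ell$.

Let $p\ne\ell$. The two unipotent radicals $Q_1,Q_2$ are abelian $p'$-groups.
The subgroup they generate is normalized by both parabolic subgroups, so
equals $L$. By Lemma~\ref{lem:free} it remains to see that $C_{Q_i}(x)=1$. In
the orthogonal case, the $Q_i$ are $\Lambda^2M$ and its dual, where $M$ is the
natural $\SL_m(q)$-module. The eigenvalues of $x$ on $M$ are $\zeta^{q^i}$,
$0\le i<e$, with $\zeta$ of order $\ell$, together with a single $1$ if $m$ is
even. As $e$ is odd, no two of them have product~$1$. In $E_7(q)$, the $Q_i$
are the $27$-dimensional modules for the simply connected group $E_6(q)$. The
stabilizers of nonzero vectors are $F_4(q)$, $q^{16}.\Spin_9(q)$ and
$q^{16}.\Spin_{10}^+(q)$ \cite[\S4.10]{Wil}, and their orders are prime
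to~$\ell$.
\end{proof}

\section{Finite Groups}\label{sec:finite}

Now let $1\ne G\le\GL_n(k)=\GL(V)$ be finite and irreducible, and choose a
minimal normal subgroup $N$. By Clifford's theorem, $V$ is a direct sum of
$G$-conjugates of a nontrivial irreducible $kN$-module.

\begin{lem}\label{lem:product}
If $N$ is nonabelian, then $\dim C_V(g)\le n/3$ for some $p'$-element
$g\in N$.
\end{lem}

\begin{proof}
Write $N=L\times\cdots\times L$ with $L$ simple, and let $X$ be a balanced
family for $L$. Replace it by the family of all $\alpha(x)^{\pm1}$ with
$x\in X$ and $\alpha\in\Aut(L)$, which is still balanced. Fix a nontrivial
tensor factor $U$ of an irreducible $kN$-submodule of $V$, and put
$f=f_{X,U}$. This function does not change when $U$ is twisted by an
automorphism, and $f(\lambda)=f(\lambda^{-1})$. Hence
$$f(1)+2f(\lambda)\le1\qquad\text{for all }\lambda\in k^\times;$$
for $\lambda\ne\pm1$ this holds because $1,\lambda,\lambda^{-1}$ are distinct.
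If $\mu$ is the larger of $1/3$ and $\max f$, we thus have $f(1)\le1-2\mu$.

Put $\theta=1/(3\mu)\le1$. Let $h$ be the random element of $L$ which with
probability $\theta$ is drawn uniformly from $X$, and otherwise is the
identity. The expected proportion of its eigenvalues on $U$ equal to $\lambda$
is $\theta f(\lambda)\le1/3$ for $\lambda\ne1$, and for $\lambda=1$ it is
$$1-\theta+\theta f(1)\le1-2\theta\mu=1/3.$$

Let the coordinates of $g\in N$ be independent copies of $h$. Each irreducible
summand of $V$ has the form $W=U'\otimes W'$, where one coordinate acts on a
twist $U'$ of $U$ and the others act on $W'$. Whatever the other coordinates
are, an eigenvalue $\lambda^{-1}$ on $W'$ contributes to $C_W(g)$ a copy of the
$\lambda$-eigenspace on $U'$, whose expected dimension is at most
$(\dim U')/3$. So the expected value of $\dim C_W(g)$ is at most $(\dim W)/3$,
and that of $\dim C_V(g)$ is at most $n/3$.
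\end{proof}

The next proof follows \cite[\S5]{GM1} and \cite[\S\S4--5]{GM}. It uses
\cite[Thm.~1]{FKS}: a finite transitive group of degree at least $2$ has an
element of prime power order without fixed points.

\begin{lem}\label{lem:abelian}
Let $N$ be an elementary abelian $r$-group. Then $r\ne p$, and
$\dim C_V(g)<n/r$ for some $g\in N$. If $r=2$ and the hypothesis of
Theorem~\ref{thm:main}(b) holds, then $\dim C_V(g)\le n/3$ for some
$p'$-element $g\in G$.
\end{lem}

\begin{proof}
As $C_V(N)=0$, we have $r\ne p$, and $V$ is a sum of weight spaces $V_\chi$
for nontrivial characters $\chi$ of $N$. The average of $\dim C_V(g)$ over $N$
is $n/r$. The identity lies above this average, so some element lies below it.

Let $r=2$. If there is just one weight, then $-1\in N$ and we are done. So
assume that $G$ transitively permutes $d>1$ weights. Note that $d$ divides $n$.

Suppose $p\nmid n$. By \cite{FKS}, for some prime $s$ there is an $s$-element
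$x\in G$ fixing no weight. Then $s$ divides $d$, so $\langle x\rangle N$ is a
$p'$-group. We claim that the average of $\dim C_V(g)$ over $xN$ is at most
$n/3$. Let $W$ be the sum of the weight spaces in the $\langle x\rangle$-orbit
of $V_\chi$, and let $c\ge2$ be the length of this orbit. For $g\in xN$,
$$\dim C_W(g)=\dim C_{V_\chi}(g^c)\le(\dim W)/c,$$
which suffices if $c\ge3$. If the orbit is $\{V_\chi,V_\psi\}$, then for
$a\in N$ the element $(xa)^2$ acts on $V_\chi$ as $\chi(a)\psi(a)x^2$. This is
$x^2$ for half of the $a$ and $-x^2$ for the other half. So the average of
$\dim C_W(g)$ is at most $(\dim V_\chi)/2=(\dim W)/4$, proving the claim.

Suppose that $n$ is a prime with primitive root $2$. Then $d=n$, and some
$x\in G$ permutes the weights cyclically. Under $x$, the group of diagonal
matrices with entries $\pm1$ is the module $\FF_2[T]/(T^n-1)$. Since
$(T^n-1)/(T-1)$ is irreducible over $\FF_2$, this is the sum of two
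non-isomorphic irreducible submodules: the scalars, and the matrices of
determinant~$1$. The submodule $N$ is not scalar, so contains the second. Thus
$\diag(1,-1,\dots,-1)\in N$, and its fixed space has dimension $1\le n/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For infinite groups use Proposition~\ref{prop:infinite}. In a finite group the
$p'$-elements are semisimple, and Lemmas~\ref{lem:product}
and~\ref{lem:abelian} give both parts.
\end{proof}

\section{Coprime Characteristic}\label{sec:coprime}

It is known that the orthogonality relations give the bound $n/2$ in
characteristic~$0$ (see \cite[\S3]{GMa}). Adding the Frobenius--Schur
indicator gives $n/3$. Together with Section~\ref{sec:infinite}, this proves
Theorem~\ref{thm:main} for $p=0$ without the classification.

\begin{prop}
Let $1\ne G\le\GL_n(k)=\GL(V)$ be finite and irreducible, with $p\nmid|G|$.
Then the average of $\dim C_V(g)$ over $G$ is at most $n/3+2/9$. In
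particular, $\dim C_V(g)\le n/3$ for some $g\in G$.
\end{prop}

\begin{proof}
The module $V$ corresponds to a nontrivial complex irreducible character
$\chi$. On the unit circle, the Fej\'er polynomial
$|1+\lambda+\lambda^2|^2=\operatorname{Re}(3+4\lambda+2\lambda^2)$ is
nonnegative, and it equals $9$ at $\lambda=1$. Summing over the eigenvalues of
$g$, we get
$$9\dim C_V(g)\le\operatorname{Re}\bigl(3n+4\chi(g)+2\chi(g^2)\bigr).$$
The average of $\chi(g)$ is $0$, and that of $\chi(g^2)$ is $0$ or $\pm1$. This
proves the first assertion. So for some $g$ the integer $3\dim C_V(g)$ is at
most $n+2/3$, hence at most $n$.
\end{proof}

\end{document}
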